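\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem*{prop}{Proposition}
\newtheorem*{lem}{Lemma}
\theoremstyle{definition}
\newtheorem*{rem}{Remark}
\newtheorem*{ex}{Example}
\numberwithin{equation}{section}

\newcommand{\g}{\mathfrak g}
\newcommand{\U}{\widehat{\mathbf U}}
\newcommand{\F}{\mathscr F}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\bo}{{\boldsymbol\omega}}
\newcommand{\bp}{{\boldsymbol\pi}}
\newcommand{\bs}{\mathbf s}
\newcommand{\bt}{\mathbf t}
\newcommand{\one}{\mathbf 1}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\Wl}{W_{\rm loc}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\soc}{soc}
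\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\tp}{top}

\begin{document}

\title[Maps between standard modules of arbitrary level]
{On maps between Weyl modules and standard modules of arbitrary level for quantum affine algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every simple Lie algebra $\g$ and every $k\ge1$, we determine the homomorphisms between ordered tensor products of level $k$ Kirillov--Reshetikhin modules over the quantum loop algebra of $\g$. A non-zero map is injective and unique up to a scalar, and its existence is decided by a partial order defined by the transpose of the quantum Cartan matrix. In type $A_n$ and level one this is a result of Brito and Chari on Weyl modules. For Weyl modules of arbitrary type we bound the dimension of the space of maps by a level one fusion multiplicity. We show that these dimensions are unbounded in every non-simply-laced type, and that the exponential rate of our bound is optimal in type $B_n$.
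\end{abstract}

\maketitle

\section*{Introduction}

Let $\U$ be the quantum loop algebra of a complex simple Lie algebra $\g$. Every irreducible finite-dimensional $\U$--module is the head of a Weyl module \cite{CP01}, and every Weyl module is a suitably ordered tensor product of fundamental modules \cite{Ch02,CM05,VV02}. This gives the characters of the Weyl modules but says little about their submodules. The theory of Verma modules suggests three questions. Is a map between two Weyl modules unique up to a scalar? Is a non-zero map injective? When does one exist?

Brito and Chari \cite{BC} settled these questions in type $A_n$. They answered the first two affirmatively, and proved that $W(\bp)$ embeds in $W(\bo)$ exactly when $\bp$ is a dominant $\ell$--weight of $W(\bo)$. They also listed these $\ell$--weights and described the socle of $W(\bo)$. Their proofs rely on the combinatorics of segments and on explicit $q$--characters, and they leave the other types open. Maps between graded Weyl modules for simply-laced current algebras are treated in \cite[Section 5.3.4]{BCKV}.

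We answer the three questions in all types and at all levels $k\ge1$, for the ordered tensor products of Kirillov--Reshetikhin modules of level $k$. We call these the standard modules of level $k$. At level one they include all Weyl modules in types $A,D,E$, and all Weyl modules supported on the long nodes in types $B,C,F,G$. We prove that a non-zero map between two standard modules of the same level is injective and unique up to a scalar. It exists if and only if the ratio of the $\ell$--highest weights lies in an explicit free monoid. Outside the simply-laced types this monoid comes from the \emph{transpose} of the quantum Cartan matrix, and it does not give the usual order on $\ell$--weights.

It is then natural to ask whether the results of \cite{BC} hold for all Weyl modules in types $B,C,F,G$. We show that they do not. In each of these types, multiplicity one, injectivity, the criterion by dominant $\ell$--weights and the description of the socle all fail. Multiplicity one is replaced by a bound in the level one fusion ring, which we prove for all Weyl modules. We do not obtain the exact dimension for Weyl modules involving short nodes, nor the set of dominant $\ell$--weights in the non-simply-laced types.

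The upper bounds are proved by passing to the Yangian \cite{GTL} and then to the current algebra, where the results of \cite{CV,FL06,FL07,N12,N17} on Demazure modules apply. This passage forgets the spectral parameters, so it cannot decide when a map exists. For that we deduce from multiplicity one a cancellation law for standard modules. Together with duality, it reduces the problem to the $T$--system of \cite{H06,Nak}.

\section{Main Results}
This section fixes the notation and contains the statements of the theorems. Propositions and lemmas are referred to by the number of their subsection.

\subsection{}
Let $(c_{ij})_{i,j\in I}$ be the Cartan matrix of $\g$. Write $\alpha_i$, $h_i$ and $\varpi_i$ for the simple roots, simple coroots and fundamental weights, $\theta$ for the highest root and $P$ for the weight lattice. Let $r\in\{1,2,3\}$ be the lacing number, and let $d_i\in\{1,r\}$ satisfy $d_ic_{ij}=d_jc_{ji}$. A node $i$ is long if $d_i=r$ and short otherwise, so all nodes are long when $\g$ is simply-laced. Put $\kappa=rh^\vee$, where $h^\vee$ is the dual Coxeter number, and let $i\mapsto\bar i$ be the involution of $I$ induced by $-w_0$. We fix $q\in\CC^\times$ of infinite order.

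\subsection{The algebra $\U$ and the category $\F$}
The quantum loop algebra $\U$ has generators $x_{i,s}^\pm$ ($s\in\ZZ$), $K_i^{\pm1}$ and $h_{i,s}$ ($s\neq0$). The last two families generate a commutative subalgebra $\U^0$. Our conventions are those of \cite{H06}, except that we write $Y_{i,a}$ for $Y_{i,q^a}$. We call $a$ the parameter of $Y_{i,a}$.

Let $\cP$ (resp.\ $\cP^+$) be the free abelian group (resp.\ monoid) on the $Y_{i,a}$, $i\in I$, $a\in\ZZ$. Elements of $\cP^+$ are called dominant. For $\bo\in\cP^+$, the Weyl module $W(\bo)$ is the universal finite-dimensional module generated by an $\ell$--highest weight vector of $\ell$--weight $\bo$, and $V(\bo)$ is its irreducible quotient. Let $\F$ be the tensor category of finite-dimensional type one modules whose composition factors are among the $V(\bo)$. An unadorned $\Hom$ means $\Hom_{\U}$.

For $M\in\F$, let $\ch M\in\ZZ[P]$ be its character and let $\wt_\ell M\subset\cP$ be its set of $\ell$--weights. Put $\wt_\ell^+M=\wt_\ell M\cap\cP^+$. Let $\cQ^+$ be the free monoid generated by
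\begin{equation}\label{A}
A_{i,a}=Y_{i,a-d_i}Y_{i,a+d_i}\prod_{j\ne i}\ \prod_{s=1}^{-c_{ji}}Y_{j,\,a+c_{ji}+2s-1}^{-1},\qquad i\in I,\ a\in\ZZ.
\end{equation}
Write $\bp\preccurlyeq\bo$ if $\bo\bp^{-1}\in\cQ^+$. By \cite{FM01,FR99},
\begin{equation}\label{cone}
\wt_\ell(M\otimes N)=\wt_\ell M\cdot\wt_\ell N,\qquad \bp\in\wt_\ell V(\bo)\implies\bp\preccurlyeq\bo .
\end{equation}
Finally, let $\bo\mapsto\bo^*$ be the automorphism of $\cP$ given by $Y_{i,a}\mapsto Y_{\bar i,a+\kappa}$, and let $\bo\mapsto{}^*\bo$ be its inverse.

\subsection{Standard modules of level $k$}\label{standard}
Fix $k\ge1$ and put $n_i=kr/d_i$. For $i\in I$ and $a\in\ZZ$ set
\begin{align}
X_{i,a}&=\prod_{s=1}^{n_i}Y_{i,\,a-kr+(2s-1)d_i},\label{X}\\
B_{i,a}&=X_{i,a-d_i}X_{i,a+d_i}\prod_{j\ne i}\ \prod_{s=1}^{-c_{ij}}X_{j,\,a+c_{ij}+2s-1}^{-1}.\label{B}
\end{align}
The $V(X_{i,a})$ are the Kirillov--Reshetikhin modules of level $k$. Note that \eqref{B} has $c_{ij}$ where \eqref{A} has $c_{ji}$. Monomials of this shape, in other variables, also occur for shifted quantum affine algebras \cite{H23}.

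The $X_{i,a}$ freely generate a subgroup $\cP_k$ and a submonoid $\cP_k^+$ of $\cP$. Let $\cQ_k^+\subset\cP_k$ be the monoid generated by the $B_{i,a}$. For $\bo=X_{i_1,a_1}\cdots X_{i_t,a_t}$ with $a_1\ge\dots\ge a_t$, the \emph{standard module of level $k$} is
$$W_k(\bo)=V(X_{i_1,a_1})\otimes\cdots\otimes V(X_{i_t,a_t}).$$

\begin{prop}
The module $W_k(\bo)$ is $\ell$--highest weight. Up to isomorphism it depends only on $k$ and $\bo$.
\end{prop}

If $\bo$ involves only long nodes then $W_1(\bo)\cong W(\bo)$. If $\g$ is simply-laced then $\cP_1^+=\cP^+$ and $\cQ_1^+=\cQ^+$.

\subsection{Maps between standard modules}
The principal result of the paper is the following.

\begin{thm}\label{main}
Let $\g$ be any simple Lie algebra, let $k\ge1$ and let $\bp,\bo\in\cP_k^+$.
\begin{enumerate}
\item[(i)] We have $\dim\Hom(W_k(\bp),W_k(\bo))\le1$, and every non-zero map is injective.
\item[(ii)] A non-zero map $W_k(\bp)\to W_k(\bo)$ exists if and only if $\bo\bp^{-1}\in\cQ_k^+$.
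\item[(iii)] If $W_k(\bo^*)\otimes W_k(\bo)$ is $\ell$--highest weight, then $W_k(\bo)$ has simple socle. This holds if $|a-b|\le\kappa+1$ for all factors $X_{i,a}$, $X_{j,b}$ of $\bo$.
\end{enumerate}
\end{thm}

\begin{ex}
Let $\g$ be of type $B_2$ with long node $1$, and let $k=1$. Then
$$B_{1,a}=X_{1,a-2}X_{1,a+2}X_{2,a}^{-1},\qquad B_{2,a}=X_{2,a-1}X_{2,a+1}X_{1,a-1}^{-1}X_{1,a+1}^{-1}.$$
The element $X_{1,0}X_{1,4}X_{1,8}=\prod_{a=2,4,6}A_{1,a}A_{2,a}$ lies in $\cQ^+$. It is not in $\cQ_1^+$, since its degree in the variables $X_{1,a}$ is odd. So the order in part (ii) is not the restriction of $\preccurlyeq$.
\end{ex}

\subsection{Weyl modules of arbitrary type}
Identify $\mu\in P$ with the level one affine weight $\Lambda_0+\mu$, taken modulo $\delta$. This gives a dot action of the affine Weyl group on $P$. Let $\mathcal R$ be the free abelian group with basis $[\nu]$, where $\nu$ is dominant and $\nu(h_\theta)\le1$. Let $\langle\ ,\ \rangle$ be the form for which this basis is orthonormal. Define a linear map $\phi:\ZZ[P]\to\mathcal R$ by $\phi(e^{w\cdot\nu})={\rm sgn}(w)[\nu]$ for such $\nu$, and $\phi(e^\mu)=0$ for all other $\mu$. Then $\mathcal R$ is the level one fusion ring, and $\phi$ is a ring homomorphism on the character ring of $\g$ (the Kac--Walton formula, see \cite[Exercise 13.35]{Kac}).

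\begin{thm}\label{fusion}
For any $\g$ and any $\bp,\bo\in\cP^+$,
$$\dim\Hom(W(\bp),W(\bo))\le\big\langle\phi(\ch W(\bp)),\,\phi(\ch W(\bo))\big\rangle .$$
\end{thm}

Let $N$ be the number of factors $Y_{i,a}$ of $\bp\bo$ with $i$ short. In type $B_n$ the bound is $2^m$ when $N=2m+2$. In types $F_4$ and $G_2$ it is the Fibonacci number $f_{N-1}$ when $N\ge1$, with $f_0=0$ and $f_1=1$. The next theorem shows that exponential growth does occur.

\begin{thm}\label{fail}
Suppose that $\g$ is not simply-laced.
\begin{enumerate}
\item[(i)] Some non-zero map between Weyl modules is not injective, and some Weyl module has a simple socle which is not a Weyl module.
\item[(ii)] There is $\bo\in\cP^+$ with $\one\in\wt^+_\ell W(\bo)$ and $\Hom(W(\one),W(\bo))=0$.
\item[(iii)] There is $\bo\in\cP^+$ with $\dim\Hom(W(\one),W(\bo^m))\ge2^m$ for all $m\ge1$.
\item[(iv)] In type $B_n$, for every $m\ge1$ there are $\bp,\bo\in\cP^+$ with $N=2m+2$ and
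$$\dim\Hom(W(\bp),W(\bo))\ge\binom{m}{\lfloor m/2\rfloor}.$$
So in this type Theorem \ref{fusion} is sharp up to a factor $O(\sqrt m)$.
\end{enumerate}
\end{thm}

\subsection{Some Applications}\label{ade}
Theorems \ref{main} and \ref{fail} show exactly where the results of \cite{BC} on Weyl modules remain true.

\begin{prop}
The following conditions on $\g$ are equivalent.
\begin{enumerate}
\item[(a)] $\g$ is simply-laced.
\item[(b)] Every space of maps between two Weyl modules has dimension at most one.
\item[(c)] Every non-zero map between Weyl modules is injective.
\item[(d)] $\Hom(W(\bp),W(\bo))\ne0$ whenever $\bp\in\wt_\ell^+W(\bo)$.
\item[(e)] The socle of every Weyl module is a direct sum of Weyl modules.
\end{enumerate}
When they hold, $\wt_\ell^+W(\bo)=\{\bp\in\cP^+:\bp\preccurlyeq\bo\}$, and $\soc W(\bo)\cong\bigoplus_\bp W(\bp)$, where $\bp$ runs over the minimal elements of this set.
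\end{prop}

\section{Admissible tensor products and the Proof of Proposition \ref{standard}}

\subsection{}\label{duals}
Each $M\in\F$ has a dual $M^*$, with maps $\CC\to M^*\otimes M$ and $M\otimes M^*\to\CC$. We have $(M\otimes N)^*\cong N^*\otimes M^*$ and
\begin{equation}\label{adj}
\Hom(L,N\otimes M)\cong\Hom(L\otimes M^*,N).
\end{equation}
By \cite{FM01}, $V(\bo)^*\cong V(\bo^*)$.

For $z\in\CC^\times$, let $M_z$ be the pull-back of $M$ by the Hopf algebra automorphism $x^\pm_{i,s}\mapsto z^sx^\pm_{i,s}$. Composing one of these automorphisms with the diagram automorphism $i\mapsto\bar i$ gives a Hopf algebra automorphism $\sigma$ with $V(\bo)^\sigma\cong V(\bo^*)$ for all $\bo$.

\begin{lem}
For $M\in\F$ we have $\dim\End(\soc M)\le\dim\Hom(\CC,M^\sigma\otimes M)$.
\end{lem}
\begin{proof}
The module $S=\soc M$ is semisimple, so $S^\sigma\cong S^*$. Hence $M^\sigma\otimes M$ contains $S^*\otimes S$, and $\Hom(\CC,S^*\otimes S)\cong\End(S^*)$ by \eqref{adj}.
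\end{proof}

\subsection{}\label{adm}
The variables with negative exponent in $A_{i,a}$ have parameter strictly between $a-d_i$ and $a+d_i$. This gives two properties of an element $\one\ne\alpha\in\cQ^+$, as in \cite{FM01}.
\begin{enumerate}
\item[(P1)] If $A_{i,a}$ is a factor of $\alpha$ with $a+d_i$ maximal, then $Y_{i,a+d_i}$ has positive exponent in $\alpha$.
\item[(P2)] The variables of least parameter occurring in $\alpha$ have positive exponents.
\end{enumerate}
A Kirillov--Reshetikhin module is a module $M=V(\bo)$ with $\bo=Y_{i,a}Y_{i,a-2d_i}\cdots Y_{i,a-2sd_i}$, $s\ge0$. Put $\tp(M)=a$ and $d(M)=d_i$. By \cite[Lemma 4.4]{H06},
\begin{equation}\label{kr}
\bo\ne\bp\in\wt_\ell M\implies\bp\preccurlyeq\bo A_{i,a+d_i}^{-1}.
\end{equation}
In particular, $\bo$ is the only dominant $\ell$--weight of $M$. Call a sequence $M_1,\dots,M_t$ of such modules \emph{admissible} if
$$\tp(M_{s'})<\tp(M_s)+2d(M_s)\qquad\text{for all } s<s'.$$
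The next statement is a variant of the cyclicity theorems of \cite{Ch02,Ka02}. We prove it because we need this exact inequality.

\begin{prop}
If $M_1,\dots,M_t$ is admissible, then $M_1\otimes\dots\otimes M_t$ is $\ell$--highest weight. Two admissible orderings of the same family have isomorphic tensor products.
\end{prop}
\begin{proof}
Put $M=M_1$ and $N=M_2\otimes\dots\otimes M_t$, with highest weight vectors $u_M$ and $u_N$. By induction, $N$ is generated from $u_N$ by the $x^-_{i,s}$. Let $M'$ be the sum of the weight spaces of $M$ other than $\CC u_M$. Let $\pr:M\otimes N\to N$ send $u_M\otimes v$ to $v$ and have kernel $M'\otimes N$. We have $\Delta(x_{i,0}^-)=x_{i,0}^-\otimes K_i^{-1}+1\otimes x_{i,0}^-$, and by \cite{Da}
$$\Delta(h_{i,s})-h_{i,s}\otimes1-1\otimes h_{i,s}\in\sum_{\beta>0}\U_{-\beta}\otimes\U_\beta,$$
where the subscripts are weights. So $\pr$ commutes with $x_{i,0}^-$, and commutes with $h_{i,s}$ up to an additive constant. Taking commutators, it commutes with every $x_{i,s}^-$. Hence $E=\U(u_M\otimes u_N)$ maps onto $N$, and $(M\otimes N)/E$ is a quotient of the $\U^0$--module $M'\otimes N$.

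Let $\bo$ be the $\ell$--weight of $u_M\otimes u_N$, and put $c=\tp(M)+2d(M)$. All parameters in $\bo$ are less than $c$. The $\ell$--weights of $M'\otimes N$ are products of those of $M'$ and $N$. By \eqref{cone} and \eqref{kr} they have the form $\bo\alpha^{-1}$, where $\alpha\in\cQ^+$ has a factor $A_{i,a}$ with $a+d_i=c$. By (P1) none of them is dominant. A non-zero module has a dominant $\ell$--weight, so $E=M\otimes N$.

Suppose that both $(M,N)$ and $(N,M)$ are admissible pairs of Kirillov--Reshetikhin modules. Then $M\otimes N$ and its dual $N^*\otimes M^*$ are $\ell$--highest weight. Therefore $M\otimes N$ is irreducible, and so it is isomorphic to $N\otimes M$. Any two admissible orderings are related by adjacent transpositions of such pairs.
\end{proof}

Every finite family $\bs$ of Kirillov--Reshetikhin modules has an admissible ordering. We write $W(\bs)$ for the resulting tensor product. If $\bs$ consists of the fundamental modules attached to the factors of $\bo\in\cP^+$, then $W(\bs)\cong W(\bo)$; see \cite[Section 6]{CM05}.

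\subsection{Proof of Proposition \ref{standard}}
We have $\tp(V(X_{i,a}))=a+kr-d_i$. Hence
\begin{equation}\label{order}
\big(V(X_{i,a}),V(X_{j,b})\big)\text{ is admissible}\iff b-d_j<a+d_i .
\end{equation}
This holds when $b\le a$, so Proposition \ref{adm} applies.\qed

\subsection{}\label{mult}
Maps can be multiplied even when the parameters of the two families are interleaved.

\begin{lem}
Let $\bs,\bt,\bs',\bt'$ be finite families of Kirillov--Reshetikhin modules. Then
$$\dim\Hom(W(\bs\sqcup\bs'),W(\bt\sqcup\bt'))\ge\dim\Hom(W(\bs),W(\bt))\cdot\dim\Hom(W(\bs'),W(\bt')).$$
\end{lem}
\begin{proof}
Order $\bs\sqcup\bs'$ and $\bt\sqcup\bt'$ admissibly. Replace each factor $M$ coming from $\bs'$ or $\bt'$ by $M_z$, and call the two tensor products $S(z)$ and $T(z)$. Their underlying spaces do not depend on $z$. The space $\Hom(S(z),T(z))$ is defined by linear equations whose coefficients are Laurent polynomials in $z$. So its dimension at $z=1$ is at least its dimension at generic $z$.

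Let $z\notin q^\ZZ$. If $M,N\in\F$ are Kirillov--Reshetikhin modules, the $\ell$--weights of $M_z$ and $N$ have no variable in common. Thus the highest $\ell$--weight of $M_z\otimes N$ is its only dominant one, so this module is irreducible and isomorphic to $N\otimes M_z$. It follows that $S(z)\cong W(\bs)\otimes W(\bs')_z$ and $T(z)\cong W(\bt)\otimes W(\bt')_z$. Tensor products of maps now give the inequality.
\end{proof}

\section{Demazure modules and the passage to the current algebra}

\subsection{}
Let $\widehat\g$ be the untwisted affine Lie algebra of $\g$. For dominant $\lambda\in P$, let $k\Lambda_0+\nu_k(\lambda)$ be the dominant weight in the affine Weyl group orbit of $k\Lambda_0+\lambda$, modulo $\delta$. The Demazure module $D(k,\lambda)$ is the $\g[t]$--submodule of the irreducible module $L(k\Lambda_0+\nu_k(\lambda))$ generated by the extremal vector of weight $k\Lambda_0+\lambda$.

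The local Weyl module $\Wl(\lambda)$ is the universal finite-dimensional $\g[t]$--module generated by a vector $w$ of weight $\lambda$ which is killed by $\mathfrak n^+[t]$ and $t\mathfrak h[t]$. We use four known results. In the first two, $\lambda=\sum_im_in_i\varpi_i$ with integers $m_i\ge0$.
\begin{enumerate}
\item[(D1)] \cite[Theorem 2]{CV}. The module $D(k,\lambda)$ is the quotient of $\Wl(\lambda)$ by the relations $(x_\alpha^-\otimes t^{\sum a_im_i})w=0$, for the positive roots $\alpha=\sum a_i\alpha_i$. By taking commutators, the relations for simple $\alpha$ imply the others.
\item[(D2)] \cite{FL06}. We have $\dim D(k,\lambda)=\prod_i\dim D(k,n_i\varpi_i)^{m_i}$.
\item[(D3)] \cite[Theorem B]{N17}, for a single factor. The quotient of $\Wl(m\varpi_i)$ by the relation $(x_{\alpha_i}^-\otimes t)w=0$ has the same dimension as a Kirillov--Reshetikhin module of highest weight $m\varpi_i$. That dimension is independent of $q$ by \cite{H06}. For $m=1$ the relation already holds in $\Wl(\varpi_i)$.
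\item[(D4)] \cite{FL07,N12}. For every dominant $\lambda$, the module $\Wl(\lambda)$ has a filtration with quotients of the form $D(1,\mu)$, and $\dim\Wl(\lambda)=\prod_i\dim\Wl(\varpi_i)^{\lambda(h_i)}$.
\end{enumerate}

\subsection{}\label{dem}
The following is a standard extremal vector argument; compare \cite[Section 5.3.4]{BCKV}. Maps of $\g[t]$--modules are not assumed to be graded.

\begin{lem}
The space $\Hom_{\g[t]}(D(k,\mu),D(k,\lambda))$ has dimension at most one, and it is zero unless $\nu_k(\mu)=\nu_k(\lambda)$. Its non-zero elements are injective.
\end{lem}
\begin{proof}
A $\g[t]$--map $f$ commutes with the generators $e_i$ and $h_i$ of $\widehat\g$ for all $i\in I\sqcup\{0\}$, since $e_0=x_\theta^-\otimes t$ and $h_0$ acts as $k-h_\theta$. Let $v$ be the extremal vector generating $D(k,\mu)$. The highest weight vector $v_0$ of the ambient module is obtained from $v$ in steps, each of which applies some $e_i^n$ to a vector of $h_i$--weight $-n$. In an integrable module, $e_i^n$ is injective on such vectors. So $f\ne0$ implies $f(v_0)\ne0$.

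The vector $f(v_0)$ is killed by all the $e_i$. It therefore spans the highest weight line of $L(k\Lambda_0+\nu_k(\lambda))$, which proves the first sentence. A non-zero submodule of $D(k,\mu)$ contains a non-zero vector killed by all the $e_i$, and hence contains $v_0$. So $\ker f=0$.
\end{proof}

\subsection{}\label{graded}
\begin{prop}
To each $\ell$--highest weight module $M\in\F$ of highest weight $\lambda$ one can attach a graded quotient $\gr M$ of $\Wl(\lambda)$, with the same character as $M$, such that the following hold.
\begin{enumerate}
\item[(i)] $\dim\Hom(M,N)\le\dim\Hom_{\g[t]}(\gr M,\gr N)$. If all non-zero maps $\gr M\to\gr N$ are injective, then so are all non-zero maps $M\to N$.
\item[(ii)] If $M$ is a tensor product of modules $V(X_{i,a})$, then $\gr M\cong D(k,\lambda)$.
\item[(iii)] If $M$ is a Weyl module, then $\gr M\cong\Wl(\lambda)$.
\end{enumerate}
\end{prop}
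\begin{proof}
Write $q=e^{\pi\sqrt{-1}\,\hbar}$, so that $\hbar\notin\mathbb Q$. By \cite{GTL}, the category $\F$ is isomorphic to the category of finite-dimensional modules over the Yangian $\mathbf Y=Y_\hbar(\g)$ whose composition factors have Drinfeld polynomials with roots in $\frac\hbar2\ZZ$. The isomorphism preserves underlying vector spaces and weight spaces. Thus $M$ becomes a $\mathbf Y$--module with the same submodules, and in particular $M=\mathbf Yu_M$.

Filter $\mathbf Y$ by loop degree, so that $\gr\mathbf Y\cong U(\g[t])$. Put $F_sM=\mathbf Y_{\le s}u_M$, and let $\gr M$ be the associated graded module. It is generated by the image $\bar u$ of $u_M$. Its weights are at most $\lambda$, and its weight space of weight $\lambda$ is $\CC\bar u$, in degree zero. So it is a quotient of $\Wl(\lambda)$.

Let $H_s$ be the space of maps $f:M\to N$ with $f(u_M)\in F_sN$. Such a map sends $F_pM$ to $F_{p+s}N$ and induces a map $\bar f:\gr M\to\gr N$ of degree $s$. We have $\bar f=0$ exactly when $f\in H_{s-1}$. If $\bar f$ is injective then so is $f$. This proves (i).

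In (ii), let $m_i$ be the number of factors at the node $i$. The weight $\lambda-\alpha_i$ has multiplicity $m_i$ in $M$. The vectors $(x_{\alpha_i}^-\otimes t^s)\bar u$ with $0\le s\le m_i$ have distinct degrees, so one of them vanishes. Applying $h_i\otimes t$ repeatedly gives $(x_{\alpha_i}^-\otimes t^{m_i})\bar u=0$. By (D1), $\gr M$ is a quotient of $D(k,\lambda)$. The dimensions agree by (D1), (D2) and (D3). In (iii) the dimensions agree by (D3) and (D4).
\end{proof}

When $q$ is an indeterminate, the analogues of (ii) and (iii) for classical limits follow from \cite{FL07,N12,N17}. The Yangian is used here to reach every $q$ of infinite order.

\section{Proof of Theorem \ref{main}}

\subsection{Proof of parts (i) and (iii)}
Part (i) follows from Propositions \ref{standard} and \ref{graded} and Lemma \ref{dem}.

If $W_k(\bo^*)\otimes W_k(\bo)$ is $\ell$--highest weight, the same results show that its space of invariants has dimension at most one. Since $W_k(\bo^*)\cong W_k(\bo)^\sigma$, Lemma \ref{duals} shows that $\soc W_k(\bo)$ is simple. The last assertion of (iii) follows from \eqref{order} and Proposition \ref{adm}.

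\subsection{Cancellation}\label{cancel}
For $\bp,\bo\in\cP_k^+$, write $\bp\le\bo$ if $\Hom(W_k(\bp),W_k(\bo))\neq0$. By part (i) this relation is transitive, and $W_k(\bo)$ has at most one submodule isomorphic to $W_k(\bp)$. By Lemma \ref{mult},
\begin{equation}\label{prod}
\bp\le\bo,\ \ \bp'\le\bo'\implies\bp\bp'\le\bo\bo'.
\end{equation}
Let $X=X_{i,a}$. Then $X^*=X_{\bar i,a+\kappa}$ and $W_k(XX^*)\cong V(X)^*\otimes V(X)$. Hence
\begin{equation}\label{coev}
\one\le X\cdot X^*,\qquad \one\le X\cdot{}^*X .
\end{equation}

\begin{prop}
Let $\bp,\bo,\xi\in\cP_k^+$. If $\bp\xi\le\bo\xi$, then $\bp\le\bo$.
\end{prop}
\begin{proof}
It is enough to treat $\xi=X=X_{i,a}$. Write $\bo=\bo_+\bo_-$, where $\bo_+$ collects the factors $X_{j,b}$ with $b\ge a$. Set
$$M=W_k(\bo_+\cdot X\cdot X^*),\qquad N=W_k(\bo_-\cdot X\cdot{}^*X).$$
By \eqref{prod} and \eqref{coev} there are submodules $M'\subset M$ and $N'\subset N$ with $M'\cong W_k(\bo_+)$ and $N'\cong W_k(\bo_-)$. The factors $X_{j,b}$ in $M$ have $b\ge a$, and those in $N$ have $b\le a$. So $M\otimes N$ is a standard module of level $k$, and
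$$M\otimes N'\cong W_k(\bo\cdot X\cdot X^*),\qquad M'\otimes N\cong W_k(\bo\cdot X\cdot{}^*X).$$
The hypothesis, with \eqref{prod} and \eqref{coev}, gives
$$\bp\le\bp\cdot X\cdot X^*\le\bo\cdot X\cdot X^*,\qquad
\bp\le\bp\cdot X\cdot{}^*X\le\bo\cdot X\cdot{}^*X .$$
Thus each of $M\otimes N'$ and $M'\otimes N$ contains a copy of $W_k(\bp)$. The two copies lie in the standard module $M\otimes N$, so they coincide. They are therefore contained in
$$(M\otimes N')\cap(M'\otimes N)=M'\otimes N'\cong W_k(\bo),$$
and so $\bp\le\bo$.
\end{proof}

Put $\Gamma=\{\bo\bp^{-1}:\bp\le\bo\}\subset\cP_k$. It is a monoid by \eqref{prod}, and it is contained in $\cQ^+$ by \eqref{cone}. If $\bo\bp^{-1}=\bo'\bp'^{-1}$ and $\bp'\le\bo'$, then $\bp\bp'\le\bp\bo'=\bo\bp'$. The proposition therefore gives
\begin{equation}\label{gamma}
\bp\le\bo\iff\bo\bp^{-1}\in\Gamma .
\end{equation}
It remains to show that $\Gamma=\cQ_k^+$.

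\subsection{The $T$--system}
Let $\bo=X_{i,a-d_i}X_{i,a+d_i}$ and $\bp=\bo B_{i,a}^{-1}\in\cP_k^+$. Apply \cite[Theorems 3.4 and 6.1]{H06} to the Kirillov--Reshetikhin modules of highest weight $n_i\varpi_i$. They state that $W_k(\bp)$ is irreducible and that $W_k(\bo)$ has exactly two composition factors, $V(\bo)$ and $W_k(\bp)$. Since $W_k(\bo)$ is $\ell$--highest weight, we get a non-split exact sequence
\begin{equation}\label{T}
0\to W_k(\bp)\to W_k(\bo)\to V(\bo)\to0 .
\end{equation}
Hence $B_{i,a}\in\Gamma$, and so $\cQ_k^+\subset\Gamma$.

\subsection{}\label{pair}
If $c_{ij}<0$ then $-c_{ij}\le d_j$. So \eqref{B} shows that
\begin{equation}\label{between}
X_{j,b}\text{ has negative exponent in }B_{i,a}\implies b-d_j<a<b+d_j .
\end{equation}

\begin{lem}
If $Z=X_{j,b+d_j}$, then $Z\cdot{}^*Z\in B_{j,b}\,\cQ_k^+$.
\end{lem}
\begin{proof}
Identify $\cP$ with $\ZZ[z^{\pm1}]^I$ by sending $Y_{i,a}$ to $z^a$ times the $i$th basis vector. Let $C$ be the matrix with columns $A_{i,0}$; this is the quantum Cartan matrix, and $\det C\ne0$. The matrix with columns $Y_{i,0}Y_{i,0}^*$ is $E=1+z^\kappa\Pi$, where $\Pi$ is the permutation matrix of $i\mapsto\bar i$. Since $\one$ is an $\ell$--weight of $V(Y_{i,0})^*\otimes V(Y_{i,0})$, equation \eqref{cone} gives $E=CG$ for a matrix $G$ with entries in $\ZZ_{\ge0}[z^{\pm1}]$. The matrix $E$ is symmetric and commutes with $C$. Hence $E=GC$, and so $E=C^TG^T$.

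Now identify $\cP_k$ with $\ZZ[z^{\pm1}]^I$ using the $X_{i,a}$. The columns of $C^T$ are the $B_{i,0}$, and those of $E$ are the $X_{i,0}X_{i,0}^*$. So $Z\cdot{}^*Z\in\cQ_k^+$.

Write $Z\cdot{}^*Z$ as a product of generators of $\cQ_k^+$, and choose a factor $B_{i,c}$ with $c$ maximal. By \eqref{between}, the variable $X_{i,c+d_i}$ is not cancelled. It must be $Z$ or ${}^*Z$, so $c\le b$. The only generators containing $Z$ with positive exponent are $B_{j,b}$ and $B_{j,b+2d_j}$. Hence $B_{j,b}$ is a factor.
\end{proof}

\subsection{}\label{peel}
The next step removes the lowest factors from an element of $\Gamma$. The device of moving an extreme tensor factor across $\Hom$ by duality is taken from \cite[Section 4.2]{BC}.

\begin{prop}
Let $c\in\ZZ$. Suppose that $\gamma\in\cP_k$ involves only variables $X_{i,a}$ with $a+d_i>c$, and that $\beta$ is a product of elements $B_{j,b}$ with $b\le c$. If $\gamma\beta\in\Gamma$, then $\gamma\in\Gamma$.
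\end{prop}
\begin{proof}
Write $\beta=B_{j_1,b_1}\cdots B_{j_t,b_t}$ with $b_1+d_{j_1}\ge\dots\ge b_t+d_{j_t}$. Put
$$Z_s=X_{j_s,\,b_s+d_{j_s}},\qquad\zeta_s=\prod_{p\le s}Z_p\cdot{}^*Z_p .$$
By Lemma \ref{pair} and the inclusion $\cQ_k^+\subset\Gamma$, we have $\gamma\zeta_t\in\Gamma$. It suffices to show that $\gamma\zeta_s\in\Gamma$ implies $\gamma\zeta_{s-1}\in\Gamma$.

Write $\gamma=\bo\bp^{-1}$, where $\bo,\bp\in\cP_k^+$ have no common factor $X_{i,a}$. Every factor $X_{i,a}$ of $\bo$ or $\bp$ satisfies $a+d_i>b_s$. Among the factors $X_{i,a}$ of $\zeta_s$, the factor ${}^*Z_s$ has the least value of $a$. So \eqref{order} and Proposition \ref{adm} give
$$W_k(\bo\zeta_s)\cong W_k(\bo\zeta_{s-1}Z_s)\otimes V({}^*Z_s),\qquad W_k(\bp Z_s)\cong W_k(\bp)\otimes V(Z_s).$$
By \eqref{adj},
$$\Hom\big(W_k(\bp),W_k(\bo\zeta_s)\big)\cong\Hom\big(W_k(\bp Z_s),W_k(\bo\zeta_{s-1}Z_s)\big).$$
If $\gamma\zeta_s\in\Gamma$, the left side is non-zero by \eqref{gamma}. Then $\gamma\zeta_{s-1}\in\Gamma$.
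\end{proof}

\subsection{Proof of part (ii)}
Let $\one\ne\gamma\in\Gamma$. We show that $\gamma\in\cQ_k^+$ by induction on its length in the free monoid $\cQ^+$. Let $c$ be the least value of $a+d_i$ among the variables $X_{i,a}$ occurring in $\gamma$, and let $v_i$ be the exponent of $X_{i,c-d_i}$. By \eqref{X}, the least parameter of a variable $Y_{j,b}$ occurring in $\gamma$ is $c-kr$, and $Y_{i,c-kr}$ has exponent $v_i$. So (P2) gives $v_i\ge0$ for all $i$.

Put $\beta=\prod_iB_{i,c}^{v_i}$, a non-trivial element of $\cQ_k^+\subset\cQ^+$. By \eqref{B} and \eqref{between}, the element $\gamma\beta^{-1}$ involves only variables $X_{i,a}$ with $a+d_i>c$. Proposition \ref{peel} gives $\gamma\beta^{-1}\in\Gamma$, and by induction $\gamma\beta^{-1}\in\cQ_k^+$. Thus $\Gamma=\cQ_k^+$, and \eqref{gamma} completes the proof.\qed

\section{Proof of Theorem \ref{fusion}}

\subsection{}\label{phi}
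\begin{lem}
For dominant $\lambda$ we have $\phi(\ch D(1,\lambda))=[\nu_1(\lambda)]$.
\end{lem}
\begin{proof}
Put $\alpha_0=-\theta$. By the Demazure character formula \cite[Chapter 8]{Ku}, $\ch D(1,\lambda)$ is obtained from $e^{\nu_1(\lambda)}$ by applying a sequence of the operators
$$\mathcal D_i(e^\mu)=\frac{e^\mu-e^{s_i\cdot\mu}}{1-e^{-\alpha_i}},\qquad i\in I\sqcup\{0\}.$$
Up to sign, $\mathcal D_i(e^\mu)-e^\mu$ is the sum over an $\alpha_i$--string which is stable under the dot action of $s_i$. As $\phi(e^{s_i\cdot\mu})=-\phi(e^\mu)$ for all $\mu$, this sum is killed by $\phi$. So $\phi\circ\mathcal D_i=\phi$, and the lemma follows.
\end{proof}

\subsection{}
By Proposition \ref{graded}(iii) and (D4), the modules $\gr W(\bp)$ and $\gr W(\bo)$ have filtrations by modules $D(1,\mu)$. Let $a_\nu$ and $b_\nu$ be the respective numbers of quotients with $\nu_1(\mu)=\nu$. Proposition \ref{graded}(i), Lemma \ref{dem} and the left exactness of $\Hom$ in each variable give
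$$\dim\Hom(W(\bp),W(\bo))\le\sum_\nu a_\nu b_\nu .$$
By Lemma \ref{phi}, $\phi(\ch W(\bp))=\sum a_\nu[\nu]$ and $\phi(\ch W(\bo))=\sum b_\nu[\nu]$. The theorem follows.\qed

\subsection{}
We check the values given after the theorem. Put $\phi_i=\phi(\ch V(Y_{i,0}))$. If $i$ is long, every power of $\phi_i$ is a basis element, by Proposition \ref{graded}(ii) and Lemma \ref{phi}.

In type $B_n$ the basis is $1$, $\psi=[\varpi_1]$ and $\phi_n=[\varpi_n]$, with $\psi^2=1$, $\psi\phi_n=\phi_n$ and $\phi_n^2=1+\psi$. So $\phi_i\in\{1,\psi\}$ for long $i$, and $\phi_n^{2m+2}=2^m(1+\psi)$.

In types $F_4$ and $G_2$ the basis is $1,\tau$, with $\tau^2=1+\tau$. So $\phi_i=1$ for long $i$. The short fundamental modules have $\g$--constituents of dimensions $7$ in type $G_2$, and $26$ and $273+26$ in type $F_4$. The highest weight of the $273$--dimensional module is fixed by the dot action of $s_0$. Hence $\phi_i=\tau$ for short $i$, and $\tau^N=f_{N-1}+f_N\tau$.

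In all these types $\langle x,y\rangle=\langle1,xy\rangle$, which gives the stated values.

\section{Proof of Theorem \ref{fail}}
In this section $r>1$. The short nodes form a chain $j_1,\dots,j_p$ of type $A_p$, numbered so that $j_p$ is adjacent to a long node $l$. Write $y_a=Y_{j_1,a}$ and $x_a=Y_{l,a}$. In every type we have $\kappa\ge2p+2$ and $\kappa\ge3r$.

\subsection{Proof of parts (i) and (ii)}
Take $k=1$, $\bo=x_{-r}x_r$ and $\bp=\bo B_{l,0}^{-1}$. By \eqref{T}, the Weyl module $W(\bo)$ has length two and socle $V(\bp)=W_1(\bp)$. Let $\mu$ be the weight of $\bp$. The weight $\mu-\alpha_{j_p}$ has multiplicity $r$ in $W(\bp)$ and multiplicity one in $W_1(\bp)$. So $W(\bp)$ is reducible. Therefore $V(\bp)$ is not a Weyl module, and the composite $W(\bp)\to V(\bp)\to W(\bo)$ is non-zero and not injective. This proves (i).

The parameters in $\bp^*$ are at least $\kappa-r+1>r$, so $W(\bp^*\bo)\cong W(\bp^*)\otimes W(\bo)$. This module has $V(\bp)^*\otimes V(\bp)$ as a subquotient, and hence has the $\ell$--weight $\one$. By \eqref{adj},
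$$\Hom(\CC,W(\bp^*\bo))\cong\Hom(W(\bo)^*,W(\bp^*)).$$
The module $W(\bo)^*$ has socle $V(\bo^*)$ and head $V(\bp^*)$. A map to $W(\bp^*)$ kills the socle for weight reasons. If it were non-zero, its image would be a copy of $V(\bp^*)$ and would contain the generator of $W(\bp^*)$. This is impossible, since $W(\bp^*)$ is reducible. So $\bp^*\bo$ satisfies (ii).

\subsection{}\label{levi}
We use restriction to a subdiagram, as in \cite{FM01} and \cite[Section 4.3]{BC}. Let $J\subset I$ be connected and contain a short node, and let $\U_J\subset\U$ be the corresponding quantum loop algebra. For $\bo\in\cP$, let $\bo_J$ be obtained by deleting the variables $Y_{i,a}$ with $i\notin J$.

\begin{lem}
Let $\bp,\bo\in\cP^+$, and suppose that $\bo\bp^{-1}$ is a product of elements $A_{j,a}$ with $j\in J$. Then
$$\dim\Hom(W(\bp),W(\bo))\ge\dim\Hom_{\U_J}(W(\bp_J),W(\bo_J)).$$
\end{lem}
\begin{proof}
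For an $\ell$--highest weight module $M$ of highest weight $\lambda$, the space $M_J=\U_Ju_M$ is the sum of the weight spaces with weights in $\lambda-\sum_{j\in J}\ZZ_{\ge0}\alpha_j$. So $W(\bo)_J$ is the tensor product of the spaces $V(Y_{i,a})_J$ over the factors of $\bo$. Its dimension is therefore at least that of the Weyl module $W(\bo_J)$ of $\U_J$. Being a quotient of $W(\bo_J)$, it is isomorphic to it.

Let $v\in W(\bo)_J$ be an $\ell$--highest weight vector for $\U_J$ of $\ell$--weight $\bp_J$. For weight reasons it is killed by the $x^+_{i,s}$ with $i\notin J$. For $s\ne0$ the quantum Cartan matrix of $J$ is invertible at $q^s$. So each $h_{i,s}$ is the sum of a linear combination of the $h_{j,s}$, $j\in J$, and an element of $\U^0$ commuting with $\U_J$. The latter acts on $W(\bo)_J$ by a scalar.

Thus $v$ is $\ell$--highest weight for $\U$. Its $\ell$--weight is $\bo\alpha^{-1}$, where $\alpha$ is a product of elements $A_{j,a}$ with $j\in J$. Such a product is determined by $\alpha_J=\bo_J\bp_J^{-1}$, so this $\ell$--weight is $\bp$. The lemma follows from the universal property of $W(\bp)$.
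\end{proof}

\subsection{}\label{two}
\begin{prop}
The module $V(x_p)$ embeds in $W(y_0y_2\cdots y_{2p})$. The module $W(y_0y_2\cdots y_{2p+2})$ contains the direct sum of
$$S=V(x_{p+2})\otimes V(y_0)\qquad\text{and}\qquad S'=V(y_{2p+2})\otimes V(x_p),$$
and $S$ is irreducible.
\end{prop}
\begin{proof}
From \eqref{A} we get
$$\prod_{s=1}^p\ \prod_{t=0}^{p-s}A_{j_s,\,s+2t}=y_0y_2\cdots y_{2p}\,x_p^{-1}.$$
The first statement follows from Lemma \ref{levi} with $J=\{j_1,\dots,j_p\}$ and Theorem \ref{main} in type $A_p$. Applying it to the first $p+1$ and to the last $p+1$ tensor factors of $W(y_0\cdots y_{2p+2})$ gives the submodules $S$ and $S'$. They have the same dimension, and their highest weight lines have different $\ell$--weights. So $S\cap S'=0$ once we know that $S$ is irreducible.

It suffices to show that $y_0x_{p+2}\alpha^{-1}$ is not dominant for any $\one\neq\alpha\in\cQ^+$. Suppose that it is. Then only $y_0$ and $x_{p+2}$ can have positive exponent in $\alpha$. Let $\partial(j)$ be the distance from $j_1$ to $j$ in the Dynkin diagram, so that $\partial(l)=p$.

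Choose a factor $A_{j,c}$ of $\alpha$ with $c-d_j-\partial(j)$ minimal and, subject to this, with $c-d_j$ minimal. A factor $A_{j',c'}$ containing $Y_{j,c-d_j}^{-1}$ would satisfy $c'-d_{j'}<c-d_j$ and $\partial(j')\ge\partial(j)-1$, contrary to this choice. So $Y_{j,c-d_j}$ is $y_0$ or $x_{p+2}$, and the minimum is non-negative. Hence every factor $A_{i,a}$ of $\alpha$ satisfies $a+d_i\ge\partial(i)+2d_i$. By (P1), for some factor the variable $Y_{i,a+d_i}$ is $y_0$ or $x_{p+2}$. This gives $0\ge2$ or $p+2\ge p+2r$, and both are false.
\end{proof}

\subsection{Proof of part (iii)}
Let $\eta=y_0y_2\cdots y_{2p+2}$ and $\bo=\eta^*\eta$. Since $\kappa\ge2p+2$, we have $W(\bo)\cong W(\eta)^\sigma\otimes W(\eta)$. The socle of $W(\eta)$ is not simple, by Proposition \ref{two}. Lemma \ref{duals} gives $\dim\Hom(\CC,W(\bo))\ge2$, and Lemma \ref{mult} gives the assertion for $\bo^m$.

\subsection{Proof of part (iv)}
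Suppose first that $\g$ is of type $B_2$, so that $p=1$ and $\kappa=6$. For odd $a$ and even $b$ with $|a-b|\le3$ we have
\begin{equation}\label{commute}
V(x_a)\otimes V(x_{a+2})\cong V(x_{a+2})\otimes V(x_a),\qquad V(x_a)\otimes V(y_b)\cong V(y_b)\otimes V(x_a).
\end{equation}
For $a-b=3$ this follows from the irreducibility of $S$. In the other cases both orders are admissible. Next, dualizing $V(x_{-1})\hookrightarrow V(y_0)\otimes V(y_{-2})$ gives a non-zero map $V(y_4)\otimes V(y_6)\to V(x_5)$. By \eqref{adj} we obtain
\begin{equation}\label{move}
V(y_4)\hookrightarrow V(x_5)\otimes V(y_0).
\end{equation}

Let $\xi=x_5^e\xi'$, where $e\ge0$ and $\xi'$ is a dominant monomial in $x_1,x_3$. By \eqref{commute},
$$W(y_2y_4x_5\xi)\otimes V(y_0)\cong V(x_5)^{\otimes(e+1)}\otimes W(y_0y_2y_4)\otimes W(\xi').$$
By Proposition \ref{two}, the module $W(y_0y_2y_4)$ contains the direct sum of $V(y_4)\otimes V(x_1)$ and $V(x_3)\otimes V(y_0)$. In the second summand, move one factor $V(x_5)$ past $V(x_3)$ and apply \eqref{move}. Then move $V(y_4)$ to the left in both summands. This gives
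\begin{equation}\label{block}
V(y_4)\otimes\big(W(x_1x_5\xi)\oplus W(x_3\xi)\big)\hookrightarrow W(y_2y_4x_5\xi)\otimes V(y_0).
\end{equation}

Now let $\xi$ be any dominant monomial in $x_1,x_3,\dots,x_{4m+1}$. Write $\xi=\xi_0\cdots\xi_{m-1}$, with $\xi_j$ a dominant monomial in $x_{4j+1},x_{4j+3},x_{4j+5}$. Put $\eta_j=y_{4j+2}y_{4j+4}x_{4j+5}\xi_j$ and $\bo=y_0\eta_0\cdots\eta_{m-1}$. Then
$$W(\bo)\cong W(\eta_{m-1})\otimes\dots\otimes W(\eta_0)\otimes V(y_0).$$
Apply \eqref{block}, shifted by $4j$, for $j=0,\dots,m-1$ in turn. We get
\begin{equation}\label{sum}
\bigoplus_{T\subset\{0,\dots,m-1\}}V(y_{4m})\otimes W(g_T\xi)\hookrightarrow W(\bo),\qquad
g_T=\prod_{j\in T}x_{4j+1}x_{4j+5}\prod_{j\notin T}x_{4j+3}.
\end{equation}

Put $\zeta_a=x_ax_a^*=x_ax_{a+6}$. Replacing $j\in T$ by $j+1\notin T$ multiplies $g_T$ by $\zeta_{4j+3}\zeta_{4j+1}^{-1}$. Fix a subset $T_0$ of size $\lfloor m/2\rfloor$, and take for $\xi$ a large power of $\prod_{j=0}^{m-2}\zeta_{4j+1}\zeta_{4j+3}$. Then $g_T\xi g_{T_0}^{-1}$ is a product of elements $\zeta_a$ whenever $|T|=|T_0|$. For each such $T$, equations \eqref{prod} and \eqref{coev} give a non-zero map $W(g_{T_0})\to W(g_T\xi)$.

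Put $\bp=y_{4m}g_{T_0}$. The parameters in $g_{T_0}$ are less than $4m+2$, so $W(\bp)\cong V(y_{4m})\otimes W(g_{T_0})$. Thus $W(\bp)$ has a non-zero map to at least $\binom m{\lfloor m/2\rfloor}$ of the summands in \eqref{sum}. The monomial $\bp\bo$ has $2m+2$ short factors, which proves (iv) for $B_2$.

In type $B_n$, take $J=\{l,j_1\}$ and the same $\bo$. Divide it by the same product of elements $A_{j,a}$, $j\in J$, now formed in type $B_n$. The result is dominant, restricts to $\bp$, and has no further short factors. Lemma \ref{levi} completes the proof.\qed

\section{Applications}

\subsection{Proof of Proposition \ref{ade}}
If $\g$ is not simply-laced, then (b), (c), (d) and (e) all fail by Theorem \ref{fail}. Suppose that $\g$ is simply-laced. Theorem \ref{main}(i) with $k=1$ gives (b) and (c). For $\bp\in\cP^+$, equation \eqref{cone} and Theorem \ref{main}(ii) give
$$\bp\in\wt_\ell W(\bo)\implies\bp\preccurlyeq\bo\implies\Hom(W(\bp),W(\bo))\ne0\implies\bp\in\wt_\ell W(\bo).$$
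This proves (d) and the description of $\wt_\ell^+W(\bo)$. It also shows that $W(\bp)$ is irreducible exactly when $\bp$ is minimal in $\cP^+$. If $V(\bp)$ embeds in $W(\bo)$, then $W(\bp)\cong V(\bp)$ by (c), and it occurs only once in the socle by (b). This proves (e) and the description of the socle.\qed

\subsection{Type $A_n$}
Take $\g=\mathfrak{sl}_{n+1}$ and $k=1$, and use the notation of \cite{BC}. Comparing Proposition \ref{ade} with \cite[Theorem 1]{BC} shows that the monomials attached to the closure $\bar\bs[n]$ are exactly the dominant $\bp\preccurlyeq\bo_\bs$. If $n\ge n(\bs)$, the cyclicity criterion recalled in \cite[Section 3.2]{BC} shows that $W(\bo_\bs^*)\otimes W(\bo_\bs)$ is $\ell$--highest weight. So Theorem \ref{main}(iii) includes the simplicity of the socle proved there for large $n$.

\begin{rem}
The description of the socle in Proposition \ref{ade} does not extend to higher levels. For $\g=\mathfrak{sl}_2$ and $k=2$, the socle of $W_2(X_{1,0}X_{1,4})$ is $V(Y_{1,-1}Y_{1,5})$, which is not a standard module of level two.
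\end{rem}

\end{document}
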